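\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\negl}{\operatorname{negl}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Soundness of compiled games]{Failure of negligible quantum soundness for a fixed compiled nonlocal game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compiled nonlocal game, Quantum soundness, Commuting operator value, Sequential measurement, Quantum homomorphic encryption.}

\begin{abstract}
A finite two-player game is constructed whose classical, quantum and commuting operator values coincide. When it is compiled by the method of Kalai, Lombardi, Vaikuntanathan and Yang with Mahadev's encryption scheme, a polynomial-time quantum prover exceeds this value by an inverse polynomial in the security parameter. The game does not depend on the security parameter. Under subexponential hardness of learning with errors there is a secure scheme for which the excess is inverse polylogarithmic. This answers in the negative the question of Kulpe et al.\ and Klep et al.\ whether every compiled game is quantum sound up to a negligible error. The proof rests on a finite Bell test from which a conserved flow on a prescribed polynomial-time tree can be reconstructed with polynomial loss.
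\end{abstract}

\maketitle

\section{Introduction}

Tests of quantum devices by nonlocal games require two players who cannot communicate. Kalai, Lombardi, Vaikuntanathan and Yang \cite{KLVY} replaced the players by one computationally bounded prover. He answers Alice's question under a quantum homomorphic encryption \cite{Mah,Bra} and then Bob's question in the clear. They proved that, for a fixed game, a classical prover exceeds the classical value by at most a negligible function of the security parameter $\lambda$. The corresponding statement for quantum provers would be
\begin{equation}\label{sound}
\Pr[\text{the prover wins}]\leq\omega_{qc}+\negl(\lambda),
\end{equation}
where $\omega_{qc}$ is the commuting operator value of the game.

Inequality \eqref{sound} was proved for CHSH by Natarajan and Zhang \cite{NZ} and for XOR games in \cite{XOR,Bar}. Kulpe, Malavolta, Paddock, Schmidt and Walter \cite{Kul} showed that for every game the excess over $\omega_{qc}$ tends to zero, and asked whether it does so faster than every inverse polynomial. Klep et al.\ \cite{Kle} and Cui, Falor, Natarajan and Zhang \cite{CFNZ} obtained \eqref{sound} whenever a sequential version of the NPA hierarchy is exact at a finite level. Some games have no exact level \cite{Fan}, and the validity of \eqref{sound} for such games is the first open problem of \cite{Kle}.

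We show that \eqref{sound} is false, in three steps. First, we attach a finite Bell test to any polynomial-time tree with universal and existential branching. A strategy that nearly passes the test determines a nearly conserved flow on the tree. Second, from a disjoint pair of NP languages we build a tree that carries no flow, and obtain a game whose value is known exactly. Third, we give a compiled prover who imitates a flow. At one level of the tree his state depends on Alice's question, though no efficient measurement can detect this.

Attacks are known on the two-message compiler, in which all questions are encrypted and sent together \cite{DLNNR,DHRW}. They are classical, so they cannot apply to the compiler of \cite{KLVY} for a fixed game. Closest to our second step is the work of Mehta, Slofstra and Zhao \cite{MSZ}, continued in \cite{Fan}. We take from it the idea of bounding a projection by a sum of squares through exponential growth that outruns polynomial errors. Other borrowed techniques are credited where they are used.

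\section{Compiled Games and Their Values}

1. A \emph{Bell scenario} has finitely many questions $x,y$ and answers $\alpha,\beta$. A \emph{strategy} consists of a unit vector $\psi$ in a Hilbert space and projective measurements $(A_{\alpha|x})_\alpha$, $(B_{\beta|y})_\beta$ such that each $A_{\alpha|x}$ commutes with each $B_{\beta|y}$. A \emph{Bell expression} is a formal sum
\[
\Phi=\sum\varphi_{xy}(\alpha,\beta)A_{\alpha|x}B_{\beta|y},
\]
and we write $\langle\Phi\rangle=\langle\psi,\Phi\psi\rangle$. A \emph{game} is given by a distribution of question pairs and a Boolean predicate. Its values over deterministic strategies, finite-dimensional strategies and all strategies are $\omega_c\leq\omega_q\leq\omega_{qc}$.

A quantum homomorphic encryption scheme has classical ciphertexts and an algorithm Eval. This algorithm applies a quantum circuit to a plaintext and a quantum register, and returns an encryption of the classical output. The joint state of the decrypted output and any other register is correct up to negligible error \cite[Definition 2.3]{KLVY}. We count public and evaluation keys as part of the ciphertext. The scheme is \emph{secure} if it is IND-CPA secure against quantum polynomial time. We assume that Eval handles circuits of polynomial size. For a levelled scheme it is enough that the number of levels be at least a fixed polynomial in the parameter $D$ below.

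In the \emph{compiled game} the verifier samples $(x,y)$, sends an encryption of $x$ and receives a ciphertext. He then sends $y$, receives $\beta$, decrypts the ciphertext to $\alpha$ and applies the predicate.

\medskip
2. We shall use the following feature of a scheme. Here $x_1$ is the first bit of $x$.

\begin{definition}
A scheme is of lattice type with size $D$, where $\log\lambda\leq D\leq\lambda^{O(1)}$, if from a fresh encryption of $x$ one can compute in polynomial time
\begin{enumerate}
\item[1)] a power of two $q$, an integer $B_0\geq1$, a matrix $\mathbf A\in\mathbb Z_q^{h\times n}$ and a vector $\mathbf c\in\mathbb Z_q^h$, of total length at most $D$, with $q\geq64h^3B_0$;
\item[2)] a ciphertext, admissible for Eval, of a tuple $(x,\mathbf s,\mathbf e,\mathbf k)$ such that, with $\mathbf u=(0,\dots,0,q/2)$,
\begin{equation}\label{lat}
\mathbf c=\mathbf{As}+\mathbf e+x_1\mathbf u,\quad \|\mathbf e\|_\infty\leq B_0,\quad
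\mathbf A^{\top}\mathbf k=0,\quad\|\mathbf k\|_\infty=\mathbf k_h=1.
\end{equation}
\end{enumerate}
\end{definition}

Mahadev's scheme \cite[Sections 5, 6]{Mah} is of lattice type as it stands. It masks $x$ by a one-time pad and encrypts the pad by a matrix version of the dual Regev scheme \cite{GPV}. Let $\mathbf A$ and $\mathbf k$ be the first public and secret keys. Take the last column of the encryption of the pad bit that masks $x_1$, and add $\mathbf u$ times the masked bit. This gives $\mathbf c$, with $q/B_0$ superpolynomial. The evaluation key contains $\mathbf k$ and a trapdoor for $\mathbf A$, encrypted under the second public key. Hence $(x,\mathbf s,\mathbf e,\mathbf k)$ can be recovered homomorphically under that key, as in each level of her evaluation procedure. The result, used as the encrypted pad of the zero string, is a ciphertext of the second level.

\begin{theorem}\label{main}
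There are a finite game $\mathcal G$ and constants $\omega,c$ such that
\[
\omega_c(\mathcal G)=\omega_q(\mathcal G)=\omega_{qc}(\mathcal G)=\omega,
\]
and, for every scheme of lattice type with size $D$, a uniform quantum polynomial-time prover wins the compiled game with probability at least
\[
\omega+D^{-c}-\negl(\lambda).
\]
In particular, \eqref{sound} fails for $\mathcal G$ compiled with Mahadev's scheme.
\end{theorem}

The game is constructed in Sections 3 and 4, and the prover in Section 5.

\medskip
3. Assuming the quantum hardness of learning with errors (LWE) with polynomial modulus, any secure scheme can be made one of lattice type. To encrypt $x$, sample a fresh dual Regev key pair $(\mathbf A,\mathbf k)$ and an encryption $\mathbf c$ of $x_1$ as in \eqref{lat}. Output $\mathbf A$, $\mathbf c$ and an encryption of $(x,\mathbf s,\mathbf e,\mathbf k)$ in the given scheme. Honest evaluation ignores the extra data. The new scheme is secure: the last plaintext can be replaced by zeros, and then the security of dual Regev encryption \cite{GPV} applies.

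In this construction $D=n^{O(1)}$. Suppose that, for some $\epsilon>0$, quantum circuits of size $2^{n^\epsilon}$ have advantage at most $2^{-n^\epsilon}$ against LWE in dimension $n$. Then we may take $n=\lceil(\log\lambda)^{2/\epsilon}\rceil$. For the resulting secure scheme, Theorem \ref{main} gives an excess of at least $(\log\lambda)^{-O(1)}$.

\section{Definition and Properties of the Tree Test}

1. Let $\Gamma=\{0,1\}^2$. In a letter $(a,b)\in\Gamma$ we regard $a$ as a universal choice and $b$ as an existential one.

\begin{definition}
A tree of exponent $\kappa\geq2$ is a prefix-closed set $V\subseteq\Gamma^*$ containing the empty word $\emptyset$, together with sets $\mathsf A(v)\subseteq\{0,1\}$ that are empty for $v\notin V$. Membership in $V$ and the set $\mathsf A(v)$ must be computable by a one-tape Turing machine in time $O((|v|+2)^\kappa)$.
\end{definition}

For $p\in\{0,1\}$, let $v^p$ be the longest prefix of $v$ whose length is $p$ modulo $2$, or $\emptyset$ if there is none. For $k=(p,a)\in\{0,1\}^2$ put
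\[
z_k(v)=\begin{cases}
+1&\text{if } |v|\equiv p\pmod 2\text{ and }a\in\mathsf A(v),\\
-1&\text{if } |v|\not\equiv p\pmod 2\text{ and $v$ ends in a letter }(a,b),\\
0&\text{otherwise.}
\end{cases}
\]

We use a machine $\mathcal M$ with a work track and three read-only tracks: the main track and tracks $0$ and $1$. Every cell also holds four read-only signs $z_k\in\{0,\pm1\}$. A track \emph{reads} $u$ if it begins with $u$ followed by a blank. The machine never moves left of its first cell. It scans the main track up to the first blank, and rejects if it meets a letter there to the right of a blank on another track. If the main track reads $v$, it accepts exactly when
\begin{equation}\label{acc}
v\in V,\quad\text{each track $p$ reads $v^p$},\quad\text{the first cell has the signs $z_k(v)$}.
\end{equation}
If some track reads a word of length at most $t+1$, then $\mathcal M$ halts in $O((t+2)^\kappa)$ steps.

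\medskip
2. Runs of $\mathcal M$ are recorded in the usual tableaux, with time going upwards. A \emph{symbol} consists of the contents of a tape cell, possibly with a head and its state, a column flag and a row flag. A cell with both flags is an \emph{origin}. A picture, that is, an array of symbols, is \emph{valid} if it obeys these rules.
\begin{enumerate}
\item[1.] The column flag is constant along columns, and the row flag along rows.
\item[2.] A cell with the row flag has a blank work symbol. It carries a head in the initial state if it is an origin, and no head otherwise.
\item[3.] The contents of any other cell arise from the three cells below it by one step of $\mathcal M$. An accepting head disappears, and heads do not collide.
\item[4.] No head is in the rejecting state, directly left of a column flag, or directly below a row flag.
\end{enumerate}
The constant picture with blank tracks, zero signs and no flags or heads is valid.

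Let $n(t)=\lceil C(t+2)^\kappa\rceil$ with $C$ large. Consider a valid picture on $[-1,n(t)+1]^2$ with an origin at $(0,0)$. \emph{If some track of row $0$ reads a word of length at most $t+1$, then the main track reads a word $v$ satisfying \eqref{acc}.} Indeed, rule 4 confines heads between flagged columns and keeps them from meeting another flagged row. Heads entering from the right edge are too far away to interfere. So the head born at $(0,0)$ carries out the whole run of $\mathcal M$, and it cannot reject.

Conversely, for $v\in V$ and $N\geq n(|v|)$, the accepting run gives a valid \emph{picture of $v$} on $\mathbb Z_N^2$ with a single origin. We write the signs $z_k(v)$ in all its cells. Its read-only tracks are the same in every row, and its symbols are computable in time polynomial in $N$.

We code symbols by bit strings, with separate bits for each track, for each event $z_k=\pm1$ and for being an origin. A \emph{colour} is the code of a valid $3\times3$ block.

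\medskip
3. Place two readers on the picture of $v$, and consider the following operators on $\ell^2(\mathbb Z_N^2\times\mathbb Z_N^2)$. The $\pm1$-valued observables $c,c',\dots$ are the bits of the colour centred at the first reader. The corresponding bits for the second reader are $d,d',\dots$. The projection $\Delta$ says that the readers coincide. Each of the four coordinates has the reflections $j\mapsto1-j$ and $j\mapsto-j$, whose product is the unit shift. We call these shifts $S_1,S_2$ for the first reader and $T_1,T_2$ for the second. The relations below hold, and they also define $O$, $R$ and $Z_k$.
\begin{enumerate}
\item[(a)] Reflections of different coordinates commute. The bits of each reader commute with the reflections of the other.
\item[(b)] All bits and the projections $\Delta,O,R$ commute. The first reader's bits form a colour, and $c\Delta=d\Delta$ for corresponding bits. The projection $O$ is $\Delta$ times the indicator that the second reader is at an origin. The projection $R$ is $O$ times the indicator that the main track is blank under the first reader.
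\item[(c)] $\Delta$ commutes with each product of a reflection of the first reader and the corresponding reflection of the second.
\item[(d)] For $S=S_1,S_2$ we have $S^*cS=c'$ whenever the bit $c$ of the shifted block is the bit $c'$ of the original block.
\item[(e)] $Z_k$ is the sign $z_k$ under the first reader. For $k=(p,a)$ it commutes with the set $\mathcal I_k$ of involutions consisting of $1-2O$, the two reflections that form $S_1$, and the bits of track $p$ under the first reader.
\end{enumerate}

We replace these relations by linear ones. Regard each bit, each reflection and each of $\Delta,O,R,Z_k$ as a measurement. For a constraint among commuting observables, add a joint measurement that has only the permitted outcomes, and equate its marginals with the given measurements. For (c), first add the products as new observables. For (d), write $S=rr'$ and add the diagonal observable $rcr=r'c'r'$. This leaves relations $rcr=c''$, where $c$ and $c''$ are measured jointly. Put $e=(c+c'')/2$ and $f=(c-c'')/2$. The relation says that $r$ commutes with $e$ and anticommutes with $f$. The latter is expressed by a new observable $H$ with values $\pm3,\pm5$ and the equations
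\[
H=3r+4f,\qquad H^2=9+16f^2 .
\]

We obtain finitely many \emph{basic questions}, and finitely many equations $\Lambda=0$ that are linear in their projections and have rational coefficients. These do not depend on $v$ or $N$. They hold for the picture of every $v\in V$, and (a)--(e) are algebraic consequences of them.

\medskip
4. The tree test is a Bell expression $W=W_0+W_1+W_2$. From now on the letters above denote Bob's operators in an arbitrary strategy, and a tilde denotes Alice's. To \emph{forbid} an event for a pair of questions means to add its indicator to $W$.

The basic questions are put to both players. Let $E_y=\sum_{\alpha\neq\beta}A_{\alpha|y}B_{\beta|y}$. We have
\[
4\tilde\Lambda\Lambda=(\Lambda+\tilde\Lambda)^2-(\Lambda-\tilde\Lambda)^2,
\]
and the last square is at most a constant times $\sum_yE_y$. So for a large integer $C'$, in every strategy,
\begin{equation}\label{W0}
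W_0:=C'\sum_yE_y+\sum_\Lambda\tilde\Lambda\Lambda\ \geq\ \sum_yE_y+\frac14\sum_\Lambda(\Lambda+\tilde\Lambda)^2 .
\end{equation}

For each $k$ and $b\in\{0,1\}$, Bob has a further observable $X_{kb}$ with values $0,\pm1$. For $\sigma=\pm1$ consider the three unit vectors
\[
\mathcal T_\sigma=\bigl\{(\tfrac45,\tfrac{3\sigma}5),\ (-\tfrac{12}{13},-\tfrac{5\sigma}{13}),\ (-\tfrac5{13},-\tfrac{12\sigma}{13})\bigr\}.
\]
For each $g\in\mathcal I_k$, Alice has a question $(k,b,g,\sigma)$. Its answers are pairs $(\tau,\gamma)$ with $\tau\in\mathcal T_\sigma\cup\{0\}$ and $\gamma=\pm1$. Fix $k,b,g$. Write $Z=Z_k$, $X=X_{kb}$, $U_\tau=\tau_1Z+\tau_2X$, and let $A_{\tau|\sigma}$ be Alice's projection summed over $\gamma$. The part $W_1$ contains
\begin{equation}\label{W1}
\sum_{\sigma=\pm1}\Bigl[A_{0|\sigma}(Z+\sigma X)^2+\sum_{\tau\in\mathcal T_\sigma}\frac{A_{\tau|\sigma}(1-U_\tau)^2}{|\tau_1\tau_2|}-\sigma(ZX+XZ)\Bigr].
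\end{equation}
Since $\tau_1\tau_2$ has the sign $\sigma$, the anticommutator cancels inside each bracket. Each bracket is therefore a Bell expression; we attribute its terms without a Bob operator to the question $Z$. The sum is a positive operator, because the last terms of the two brackets cancel. Such cancellations are the basis of the method of \cite{BSB}. In $W_1$ we also forbid three events: exactly one of $\tau,Z$ is zero; exactly one of $\tau,X$ is zero; $\gamma\neq g$.

Finally, Alice has a question $k$ whose answers are $0$ and the pairs $(b,\gamma)$, $\gamma=\pm1$. Put $G_b=A_{(b,1)|k}-A_{(b,-1)|k}$. In $W_2$ we forbid that exactly one of her answer and $Z_k$ is zero. For each $b$ we also forbid that she answers $(b,\gamma)$ while $X_{kb}\neq\gamma$.

There is a deterministic strategy with $W=R=0$. Both readers see the constant picture, all reflections equal $1$, and $\Delta=X_{kb}=0$. The other basic observables take the resulting values. Alice answers her additional questions by $(0,g)$ and $0$.

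\medskip
5. Fix a strategy and put $\delta^2=\langle W\rangle$. For vectors, $\xi\approx\xi'$ means $\|\xi-\xi'\|=O(\delta)$. For operators, $M\approx M'$ means $M\psi\approx M'\psi$. Implied constants depend only on the test. A \emph{product of length $l$} is a product of $l$ contractions, each a function of one of Bob's basic measurements.

\begin{theorem}\label{rel}
Every strategy has the following properties. The polynomials in 3) and 4) do not depend on the strategy.
\begin{enumerate}
\item[1)] The relations (a)--(e) hold with $\approx$. If $M$ commutes with Alice's operators and $F$ is a product of length $l$, then
\begin{equation}\label{move}
\|MF\psi\|\leq\|M\psi\|+2l\|M\|\delta .
\end{equation}
\item[2)] For $Z=Z_k$, $X=X_{kb}$ and $g\in\mathcal I_k$,
\[
ZX+XZ\approx0,\quad Xg\approx gX,\quad G_0^2+G_1^2\approx Z^2,\quad XG_b^2\approx G_b .
\]
\item[3)] Each polynomial in Bob's projections is $\approx$ a polynomial in Alice's.
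\item[4)] Let $A$ be a basic projection of Alice or one of the $A_{\tau|\sigma}$. There are polynomials $P,Q$ in Bob's projections and vectors $\zeta_0,\zeta_1,\zeta_2\approx0$ such that
\[
\Re\bigl[\langle\psi,AF\psi\rangle-\langle P\psi,FQ\psi\rangle\bigr]
=\Re\bigl[\langle\zeta_0,F\psi\rangle+\langle\zeta_1,FP\psi\rangle+\langle\zeta_2,FQ\psi\rangle\bigr]
\]
for every bounded self-adjoint $F$ commuting with Alice's operators.
\end{enumerate}
\end{theorem}

\begin{proof}
The parts of $W$ are positive, so each has expectation at most $\delta^2$. By \eqref{W0}, a factor $f$ of a product satisfies $\|(f-\tilde f)\psi\|\leq2\delta$. Moving the factors of $F$ to Alice's side one at a time gives \eqref{move}, as in \cite{MSZ}. Also \eqref{W0} gives $\Lambda\approx0$. By \eqref{move}, every fixed algebraic consequence of these equations holds with $\approx$. This proves 1).

Put $\psi_\tau=A_{\tau|\sigma}\psi$. The forbidden events and the squares in \eqref{W1} give
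\[
Z\psi_0\approx X\psi_0\approx0,\qquad Z^2\psi_\tau\approx X^2\psi_\tau\approx U_\tau\psi_\tau\approx\psi_\tau\quad(\tau\neq0).
\]
For $\tau\neq0$ it follows that $\psi_\tau\approx U_\tau^2\psi_\tau\approx\psi_\tau+\tau_1\tau_2(ZX+XZ)\psi_\tau$. Hence $(ZX+XZ)\psi_\tau\approx0$ for all $\tau$, and $ZX+XZ\approx0$.

The same relations hold for the component $\xi$ of $\psi_\tau$ belonging to an answer $(\tau,\gamma)$. In addition $g\xi\approx\gamma\xi$ and $gZ\xi\approx Zg\xi$. For $\tau\neq0$ we have $X\xi\approx\tau_2^{-1}(1-\tau_1Z)\xi$, so $gX\xi\approx\gamma X\xi\approx Xg\xi$. For $\tau=0$ both sides are $\approx0$. Summing over the answers gives $Xg\approx gX$. The last two relations of 2) follow directly from the events forbidden in $W_2$.

It suffices to prove 3) for projections, since products are then moved factor by factor. For basic projections it is clear. For the others use
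\[
X\approx\sum_{\tau\neq0}\tau_2^{-1}A_{\tau|\sigma}(1-\tau_1\tilde Z),\qquad X^2\approx1-A_{0|\sigma}.
\]

In 4), if $A$ is basic or equals $A_{0|\sigma}$, then $A\approx P$ for a projection $P$ of Bob, and we take $Q=1$. Otherwise let $A=A_{\tau|\sigma}$ and $\mathcal T_\sigma=\{\tau,\tau',\tau''\}$. Put
\[
P=\frac{(1+U_\tau)(1-U_{\tau'})Z^2}{2(1-\tau\cdot\tau')},
\]
and define $Q$ in the same way with $\tau''$. Then $P\psi_0\approx P\psi_{\tau'}\approx Q\psi_{\tau''}\approx0$. From $(U_\tau U_{\tau'}+U_{\tau'}U_\tau)\psi_\tau\approx2(\tau\cdot\tau')\psi_\tau$ we get $P\psi_\tau\approx\psi_\tau$, and likewise $Q\psi_\tau\approx\psi_\tau$. Decomposing over Alice's answers gives the exact identity
\begin{align*}
\langle\psi,AF\psi\rangle-\langle P\psi,FQ\psi\rangle
={}&\langle F\psi,(1-Q)\psi_\tau\rangle-\langle FP\psi,Q\psi_{\tau''}\rangle\\
&+\langle(1-P)\psi_\tau-P\psi_0-P\psi_{\tau'},FQ\psi\rangle ,
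\end{align*}
whose real part has the required form.
\end{proof}

\section{Reconstruction of the Flow and the Value of the Game}

For a function $\mu$ on $V$, let $\mu(ua)$ be the sum of $\mu(u(a,b))$ over those $b$ for which $u(a,b)\in V$. We call $\mu$ a flow if $\mu(u)=\mu(ua)$ whenever $a\in\mathsf A(u)$. Thus every universal branch receives the whole mass, and the existential branches share it.

\begin{theorem}\label{flow}
Let $V$ be a tree of exponent $\kappa$. Every strategy with $\langle W\rangle=\delta^2$ determines a function $\mu\geq0$ on $V$, of total mass at most $1$, such that $\sqrt{\mu(\emptyset)}=\|R\psi\|+O(\delta)$ and, for all $t\geq0$ and $a\in\{0,1\}$,
\begin{equation}\label{bal}
\Bigl(\sum_{|u|=t,\ a\in\mathsf A(u)}\bigl(\sqrt{\mu(u)}-\sqrt{\mu(ua)}\bigr)^2\Bigr)^{1/2}=O\bigl((t+2)^{10\kappa}\delta\bigr).
\end{equation}
\end{theorem}

The proof has five steps. Throughout, $n=n(t)$ and $k=(p,a)$ with $p\equiv t\pmod2$.

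\medskip
1. \textbf{Commutation of the cells.} For $i\in\{0,\dots,n\}^2$ put $S^i=S_1^{i_1}S_2^{i_2}$ and $T^i=T_1^{i_1}T_2^{i_2}$. Define the involutions $c_i=(S^i)^*cS^i$ and $d_i=(T^i)^*dT^i$.

Suppose first that (a)--(c) hold exactly. Then $c_i$ commutes with every $d'_{i'}$. Moreover, $c_i$ and $d_i$ are the conjugates of $c$ and $d$ by $S^iT^i$, which commutes with $\Delta$. So $c_i$ commutes with $\Delta$, and $c_i\Delta=d_i\Delta$. It follows that $c_i$ commutes with $O$ and $c_iO=d_iO$. Therefore
\[
c_ic'_{i'}O=c_id'_{i'}O=d'_{i'}c_iO=d'_{i'}Oc_i=c'_{i'}Oc_i=c'_{i'}c_iO .
\]
This derivation makes $O(n^2)$ substitutions of (a)--(c) in products of length $O(n)$. In our strategy each substitution costs $O(n\delta)$ by \eqref{move}. Hence
\begin{equation}\label{comm}
\|[c_i,O]\psi\|+\|[c_i,c'_{i'}]O\psi\|=O(n^3\delta).
\end{equation}

\medskip
2. \textbf{Construction of a random picture.} Let $I$ be an ordered list of some of the $O(n^2)$ observables $c_i$. For $\theta\in\{0,1\}^I$, let $P^I_\theta$ be the product of the corresponding spectral projections, with the first one on the right. Put
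\[
\nu_I(\theta)=\|P^I_\theta O\psi\|^2 .
\]
This is a measure of mass $\|O\psi\|^2$. As for any quantum stochastic process \cite{Bel}, these chronologically ordered probabilities are additive in the last argument, but need not be so in the others. We show that here the order hardly matters.

Consider a product $Fc_ic'_{i'}F'O\psi$ of distinct observables from the list. To exchange the two displayed factors, move $O$ through $F'$, use \eqref{comm}, and move $O$ back. These are $O(n^2)$ operations in products of length $O(n^3)$, so the cost is $O(n^5\delta)$. An arbitrary reordering takes $O(n^4)$ exchanges and costs $O(n^9\delta)$.

For $\chi\in\{0,1\}^I$, let $c^\chi$ be the ordered product of the observables selected by $\chi$. Then $P^I_\theta=\mathbb E_\chi(-1)^{\chi\cdot\theta}c^\chi$. For any vectors $\xi_\chi$, Parseval's identity reads
\begin{equation}\label{par}
\sum_\theta\bigl\|\mathbb E_\chi(-1)^{\chi\cdot\theta}\xi_\chi\bigr\|^2=\mathbb E_\chi\|\xi_\chi\|^2 .
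\end{equation}
So reordering $I$ changes $\nu_I$ by $O(n^9\delta)$ in the Hellinger distance $\|\sqrt\nu-\sqrt{\nu'}\|_2$. This distance does not increase when outcomes are merged or discarded.

Let $\nu$ be the measure of the full list in some order. Any list can be moved to the beginning of the full list, where marginals are exact. Thus \emph{every $\nu_I$ is within $O(n^9\delta)$ of the corresponding marginal of $\nu$.}

Define $\mu(v)$ as the $\nu_I$-measure of reading $v$ followed by a blank, where $I$ lists the bits of the main track at $(0,0),(1,0),\dots,(|v|,0)$ in this order. It does not depend on $n$, and extending the list along the row does not change it. These events are disjoint, so $\sum\mu(v)\leq1$. Relation (b) gives $\sqrt{\mu(\emptyset)}=\|R\psi\|+O(\delta)$.

\medskip
3. \textbf{Validity of the picture.} Call an outcome bad if the bits at some cell do not form a colour, if the colours at two adjacent cells disagree on their overlap, or if $(0,0)$ is not an origin. Any other outcome is a valid picture on $[-1,n+1]^2$ with an origin at $(0,0)$.

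The bad set is a union of $O(n^2)$ events, each involving a list $I$ of bounded length. By (a), (b), (d) and \eqref{move}, the square root of the $\nu_I$-measure of such an event is $O(n^3\delta)$. By step 2,
\begin{equation}\label{bad}
\sqrt{\nu(\mathrm{bad})}=O(n^{10}\delta).
\end{equation}

\medskip
4. \textbf{Balance for one vector.} Write $Z=Z_k=Z^+-Z^-$ in terms of its spectral projections, and $X_b=X_{kb}$. Let $\mathcal N$ consist of the operators
\[
G_0^2+G_1^2-Z^2,\qquad G_b-X_bG_b^2,\qquad ZX_b+X_bZ\qquad(b=0,1).
\]
We claim that for every vector $\xi$, with $\epsilon=\max_{M\in\mathcal N}\|M\xi\|$,
\begin{equation}\label{one}
\bigl|\,\|Z^+\xi\|-\|Z^-\xi\|\,\bigr|=O(\epsilon).
\end{equation}

Put $\xi_b=G_b^2\xi$. Then $\|\xi_b\|\leq\|Z\xi\|+\epsilon$ and $\|X_b\xi_b-G_b\xi_b\|\leq\epsilon$. Since $Z^3=Z$,
\[
\langle\xi,Z\xi\rangle=\sum_b\langle\xi_b,Z\xi_b\rangle+O(\epsilon\|Z\xi\|).
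\]
Furthermore,
\begin{align*}
\langle G_b\xi_b,(ZX_b+X_bZ)\xi_b\rangle
&=\langle ZG_b\xi_b,X_b\xi_b\rangle+\langle G_bX_b\xi_b,Z\xi_b\rangle\\
&=2\langle\xi_b,Z\xi_b\rangle+O(\epsilon\|Z\xi\|),
\end{align*}
and the left side has modulus at most $\epsilon\|\xi_b\|$. Hence
\[
\|Z^+\xi\|^2-\|Z^-\xi\|^2=O\bigl(\epsilon(\|Z\xi\|+\epsilon)\bigr).
\]
If $\|Z^+\xi\|+\|Z^-\xi\|>\epsilon$, dividing by this sum gives \eqref{one}. Otherwise \eqref{one} is trivial.

\medskip
5. \textbf{Summation over the words.} Let $F$ be a product of $l$ involutions from $\mathcal I_k$. By Theorem \ref{rel}, the commutators $[X_b,F]$ and $[Z^2,F]$ have norm $O(l^2\delta)$ on $\psi$. Since $G_b$ commutes with $F$, this and \eqref{move} give $\|MF\psi\|=O((l+1)^2\delta)$ for all $M\in\mathcal N$. The same bound holds for $M=Z^\pm-\hat Z^\pm$, where $\hat Z^\pm$ is the projection of the bit that codes $z_k=\pm1$ under the first reader.

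Let $I$ list the bits of track $p$ at $(0,0),\dots,(t,0)$. Each $c^\chi O$ is half the difference of two such products $F$, of length $O(n^2)$. For $|u|=t$ put $\xi_u=P^I_\theta O\psi$, where $\theta$ codes $u$ followed by a blank. By \eqref{par}, $\sum_u\|M\xi_u\|^2=O(n^8\delta^2)$ for each of the operators $M$ above. With \eqref{one} we obtain
\[
\sum_{|u|=t}\bigl(\|\hat Z^+\xi_u\|-\|\hat Z^-\xi_u\|\bigr)^2=O(n^8\delta^2).
\]

The number $\|\hat Z^\pm\xi_u\|^2$ is the sequential measure of the event $E_u^\pm$ that track $p$ reads $u$ and $z_k=\pm1$ at $(0,0)$. Let $a\in\mathsf A(u)$. Outside the bad set, \eqref{acc} shows that $E_u^+$ occurs exactly when the main track reads $u$. Likewise $E_u^-$ occurs exactly when it reads some $u(a,b)\in V$. For each sign these events are disjoint as $u$ varies.

By step 2 and \eqref{bad}, the families $(\|\hat Z^+\xi_u\|)_u$ and $(\|\hat Z^-\xi_u\|)_u$ are therefore within $O(n^{10}\delta)$ in $\ell^2$ of $(\sqrt{\mu(u)})_u$ and $(\sqrt{\mu(ua)})_u$. This gives \eqref{bal} and proves Theorem \ref{flow}.\qed

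\medskip
We now choose the tree. Suppose that a polynomial-time relation specifies when $w\in\{0,1\}^m$ is an \emph{$a$-witness} for $Y\in\{0,1\}^m$, and that no $Y$ has both a $0$-witness and a $1$-witness. The relation will be fixed in Section 5. Let $J$ be a positive integer.

Consider a word $v=(a_1,b_1)\cdots(a_t,b_t)$. If all $b_i$ vanish, put $\mathsf A(v)=\{0,1\}$. Otherwise let $\ell$ be the first index with $b_\ell=1$, and put
\begin{equation}\label{sizes}
m=2^{\lfloor\ell/J\rfloor},\qquad t_*=\ell+m,\qquad L=t_*+m^2 .
\end{equation}
Let $\mathsf A(v)$ be $\{0,1\}$ if $t=t_*$, empty if $t\geq L$, and $\{0\}$ otherwise.

The word belongs to $V$ if each $a_i$ lies in the set $\mathsf A$ of the preceding prefix and, when $t=L$, one more condition holds. Put $Y=b_{\ell+1}\cdots b_{t_*}$. Divide the last $m^2$ bits $b_i$ into $m$ consecutive blocks of length $m$, and let $w$ be the string of their majorities, ties giving $0$. Then $w$ must be an $a_{t_*+1}$-witness for $Y$. Outside $V$ we reset $\mathsf A$ to be empty.

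This is a tree whose exponent $\kappa$ can be chosen to be an integer independent of $J$. We take $J=8(10\kappa+1)$.

\begin{theorem}\label{ineq}
For this tree there is an integer $K$ such that $\langle R\rangle\leq K\langle W\rangle$ in every strategy.
\end{theorem}

\begin{proof}
Let $e(t)=C''(t+2)^{10\kappa}\delta$ bound the left side of \eqref{bal}. Take a set of words of length $t$, all with $a\in\mathsf A(u)$, and pass to their children $u(a,b)\in V$. By the triangle inequality, the square root of the total mass changes by at most $e(t)$.

Let $\mu^0_\ell$ be the mass of the words of length $\ell$ with all $b_i=0$. Let $\mu^1_\ell$ be the mass of the words of length $\ell$ in which only $b_\ell$ equals $1$. Follow the latter for $m$ steps to length $t_*$. Divide the words reached into two classes, so that in class $a$ the string $Y$ has no $a$-witness. From class $a$ take branch $a$, and then branch $0$ until length $L$. No word of $V$ is reached. Since $L=O(2^{2\ell/J})$,
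\[
\sqrt{\mu^1_\ell}\leq(m+2m^2)e(L)=O(L^{10\kappa+1}\delta)=O(2^{\ell/4}\delta).
\]

A word with all $b_i=0$ has both universal branches, and their children are disjoint. So $\sqrt{\mu^0_{\ell+1}+\mu^1_{\ell+1}}\geq\sqrt2\,(\sqrt{\mu^0_\ell}-e(\ell))$, and hence
\[
\sqrt{\mu^0_\ell}\leq2^{-1/2}\Bigl(\sqrt{\mu^0_{\ell+1}}+\sqrt{\mu^1_{\ell+1}}\Bigr)+e(\ell).
\]
Iterating, and using $\mu^0_\ell\leq1$, we get
\[
\sqrt{\mu(\emptyset)}\leq\sum_{\ell\geq1}2^{-\ell/2}\sqrt{\mu^1_\ell}+\sum_{\ell\geq0}2^{-\ell/2}e(\ell)=O(\delta).
\]
Thus $\|R\psi\|=O(\delta)$.
\end{proof}

Put $\Phi=R-(K+1)W$, where the term $R$ is attributed to Alice's basic question $R$. Its coefficients $\varphi_{xy}$ are rational, and $\langle\Phi\rangle\leq-\langle W\rangle$ in every strategy. This already gives a game with a randomized referee. The next theorem removes the randomness without changing the value.

\begin{theorem}\label{game}
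There are constants $\omega$ and $\Pi>0$, and a finite game $\mathcal G$ with questions $(x,r)$ and $(y,s)$, such that $\omega_c(\mathcal G)=\omega_{qc}(\mathcal G)=\omega$. The labels $r,s$ are uniform and independent of each other and of $(x,y)$. If the answers are produced without using $s$, the winning probability is
\begin{equation}\label{val}
\omega+\Pi^{-1}\sum\varphi_{xy}(\alpha,\beta)\Pr(\alpha,\beta\mid x,y).
\end{equation}
\end{theorem}

\begin{proof}
Write $\varphi_{xy}=\min\varphi_{xy}+\pi_{xy}f_{xy}$, where $\pi_{xy}=\max\varphi_{xy}-\min\varphi_{xy}$ and $f_{xy}$ has rational values in $[0,1]$. Put $\Pi=\sum\pi_{xy}$ and $\omega=-\Pi^{-1}\sum\min\varphi_{xy}$. The pair $(x,y)$ is asked with probability $\pi_{xy}/\Pi$.

We draw the referee's coin from the labels by the inner product extractor \cite{CG}. Let $q_0$ be a common denominator of the $f_{xy}$, and let $r,s\in\mathbb Z_{q_0}^{l+1}$, with $l$ to be chosen. The players win if the least nonnegative residue of
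\[
r_0+s_0+r_1s_1+\dots+r_ls_l
\]
is less than $q_0f_{xy}(\alpha,\beta)$. The residue is uniform when either label is fixed, which gives \eqref{val}. The deterministic strategy of Section 3 gives $\omega_c\geq\omega$.

For fixed $x,y,\alpha,\beta$, let $\chi(r,s)$ be the winning indicator minus $f_{xy}(\alpha,\beta)$. It has mean zero in each variable. It is a combination, with coefficients of modulus at most $1$, of the nontrivial characters of the residue. By orthogonality, a character of order $j$ gives a kernel of norm $j^{-l/2}$ on $L^2$ of the uniform measure. So for functions with values in a Hilbert space,
\begin{equation}\label{ext}
\bigl|\mathbb E\,\chi(r,s)\langle\zeta(r),\xi(s)\rangle\bigr|\leq q_02^{-l/2}\,(\mathbb E\|\zeta\|^2)^{1/2}(\mathbb E\|\xi\|^2)^{1/2}.
\end{equation}

Take any strategy for $\mathcal G$. Fixing $r,s$ gives a strategy for the tree test, with $\langle W\rangle=\delta(r,s)^2$. Put $\overline W=\mathbb E\,\delta(r,s)^2$. The winning probability is at most $\omega-\Pi^{-1}\overline W$ plus a combination of terms
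\[
\mathbb E\,\chi(r,s)\langle\psi,A^rB^s\psi\rangle ,
\]
where $A^r,B^s$ are projections of the two players. The number of terms and their coefficients do not depend on $l$.

If $\varphi_{xy}$ takes only two values, then $\chi=0$. The remaining pairs consist either of two basic questions, or of $(k,b,g,\sigma)$ and one of $Z_k,X_{kb}$. In the second case $\varphi_{xy}$ does not depend on $\gamma$. So we may assume that $A^r$ is as in part 4) of Theorem \ref{rel}.

Fix a label $s'$, put $F_s=B^s-B^{s'}$, and form $P,Q$ from Bob's projections with label $s'$. Since $\chi$ has mean zero in each variable, our term equals
\[
\mathbb E\,\chi(r,s)\Re\bigl[\langle\psi,A^rF_s\psi\rangle-\langle P\psi,F_sQ\psi\rangle\bigr].
\]
By part 4), this real part is a sum of three expressions $\Re\langle\zeta(r),F_sP'\psi\rangle$ with $P'\in\{1,P,Q\}$ and $\|\zeta(r)\|=O(\delta(r,s'))$.

By part 3), for every $r$ the vectors $B^s\psi$ and $B^{s'}\psi$ are close to the same vector. Also $P'\psi$ is close to a fixed polynomial in Alice's projections applied to $\psi$, and this polynomial commutes with $F_s$. Hence
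\[
\|F_sP'\psi\|=O\bigl(\delta(r,s)+\delta(r,s')\bigr)\quad\text{for every }r .
\]
By \eqref{ext} our term is $O\bigl(2^{-l/2}(\overline W+\mathbb E_r\delta(r,s')^2)\bigr)$. Averaging over $s'$ shows that it is $O(2^{-l/2}\overline W)$. For a large fixed $l$, the winning probability is therefore at most $\omega$.
\end{proof}

We code Alice's questions by bit strings whose first bit is $a$ whenever the question is $k$ or $(k,b,g,\sigma)$ with $k=(p,a)$.

\section{Construction and Interpretation of the Compiled Strategy}

1. We first define the witnesses. The construction combines shifted noise, as in the protocol of Goldreich and Goldwasser \cite{GG}, with the parity amplification of Sahai and Vadhan \cite{SV}.

\emph{Admissible data} $\mathfrak d$ consist of positive integers $h,n,\rho$ written in unary, powers of two $q,B,B'$ with $4hBB'\leq q$, a matrix $\mathbf A\in\mathbb Z_q^{h\times n}$ and a vector $\mathbf c\in\mathbb Z_q^h$. Put
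\[
\Omega_0=\Omega_1=\mathbb Z_q^n\times\{0,\dots,B-1\}^h,\qquad\Omega_2=\{0,\dots,B'-1\}^h .
\]
For $\varepsilon\in\{0,1\}$ define maps on these sets by
\begin{align*}
g_i(\varepsilon;\mathbf s',\mathbf e')&=\mathbf{As}'+\mathbf e'+\varepsilon(\mathbf c-i\mathbf u)\bmod q\qquad(i=0,1),\\
g_2(\varepsilon;\mathbf k')&=(\mathbf A^\top\mathbf k'\bmod q,\ \ \mathbf k'_h+\varepsilon\bmod2).
\end{align*}
The map $\hat g_i^{\,a}$ applies $g_i$ to each of $\rho$ pairs $(\varepsilon_j,o_j)\in\{0,1\}\times\Omega_i$ with $\sum_j\varepsilon_j\equiv a\pmod2$. Omitting $\varepsilon_\rho$, we identify its domain with all bit strings of a certain length. Using three disjoint parts of the argument $w$, put
\[
f_0=(\mathfrak d,\hat g_0^{\,0},\hat g_1^{\,0},\hat g_2^{\,0}),\qquad
f_*=(\mathfrak d,\hat g_0^{\,1},\hat g_1^{\,0},\hat g_2^{\,0}),\qquad
f_1=(\mathfrak d,\hat g_0^{\,1},\hat g_1^{\,1},\hat g_2^{\,1}).
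\]
For large enough $m$ these are maps of $\{0,1\}^m$ to itself: unused input bits are ignored and the output is padded with zeros. We call $w$ an $a$-witness for $Y$ if $Y$ begins with admissible data and $Y=f_a(w)$ for these data.

No $Y$ has both kinds of witness. Otherwise, for each $i$, two tuples of different parity have the same image. So the ranges of $g_i(0;\cdot)$ and $g_i(1;\cdot)$ meet. Taking differences gives
\[
\mathbf c=\mathbf{As}_0+\mathbf e_0,\qquad\mathbf c-\mathbf u=\mathbf{As}_1+\mathbf e_1,\qquad\mathbf A^\top\mathbf k'=0,
\]
with $\|\mathbf e_i\|_\infty<B$, $\|\mathbf k'\|_\infty<B'$ and $\mathbf k'_h$ odd. Then $\mathbf k'\cdot(\mathbf e_0-\mathbf e_1)\equiv q/2\pmod q$. But this integer has modulus less than $2hBB'\leq q/2$, a contradiction. The game $\mathcal G$ is now completely defined.

Let the data come from an encryption of $x$, as in Definition 1. Choose powers of two with $2hB_0\leq B\leq4hB_0$ and $2h\leq B'\leq4h$, and put $\rho=\lceil\log^2\lambda\rceil$. These data are admissible. We claim that there is an injection $w\mapsto w'$, defined outside a fraction $2^{1-\rho}$ of all $w$, such that
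\begin{equation}\label{switch}
f_*(w)=f_{x_1}(w'),
\end{equation}
and that it and its inverse are computable in polynomial time from $\mathbf s,\mathbf e,\mathbf k$ and the data.

Let $i=x_1$ and $o_*=(\mathbf s,\mathbf e)$, or let $i=2$ and $o_*=\mathbf k$. By \eqref{lat}, $g_i(1;o)=g_i(0;o+o_*)$ whenever both arguments lie in $\Omega_i$. Call these two pairs partners. For each $\varepsilon$, at least half of the pairs $(\varepsilon,o)$ have a partner, since $hB_0/B$ and $h/B'$ are at most $1/2$. In a tuple, replace the first pair that has a partner by that partner. This is an involution which changes the parity and preserves the image. It is defined outside a fraction $2^{-\rho}$ of the tuples of each parity. Applying it to component $0$ if $x_1=0$, and to components $1$ and $2$ if $x_1=1$, proves the claim.

\medskip
2. We now describe the prover's state. Choose a power of two $m=D^{O(1)}$ that exceeds $\rho$ and the input and output lengths above. Put $\ell=J\log_2m$, define $t_*$ and $L$ by \eqref{sizes}, and let $N=n(L)$ be the torus size from Section 3.

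A \emph{path} is a bit string $\bar a=(a_1,\dots,a_t)$ with $0\leq t\leq L$, in which $a_i=0$ unless $i\leq\ell$ or $i=t_*+1$. Choose a path and $w\in\{0,1\}^m$ uniformly and independently. Put
\[
Y=f_*(w)\ \text{ if }t\leq t_*,\qquad Y=f_{a_{t_*+1}}(w)\ \text{ if }t>t_* .
\]
Given these, choose independent bits $\eta_1,\dots,\eta_L$. For $t_*<i\leq t$, the bit $\eta_i$ equals $w_{\lceil(i-t_*)/m\rceil}$ with probability $2/3$. The other bits are uniform. After receiving the ciphertext, the prover prepares
\[
\sum_{\bar a,w,\eta}\sqrt{\Pr(\bar a,w,\eta)}\ |\bar a,w,\eta\rangle_{\mathrm{Alice}}\,|\bar a,Y,\eta\rangle_{\mathrm{Bob}},
\]
together with the standard maximally entangled state of two copies of the space $\ell^2(\mathbb Z_N^2\times\mathbb Z_N^2)$ of the readers.

Bob's register \emph{displays} the word $v$ of length $t$ whose first components are $\bar a$. Its second components are the first $t$ bits of
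\[
0^{\ell-1}\,1\,Y\,\eta_{t_*+1}\cdots\eta_L .
\]
This word lies in $V$ unless $t=L$ and some majority is wrong. By Hoeffding's inequality, that has probability at most $me^{-m/18}$, which is negligible.

In the second round the prover ignores the label $s$. He answers a basic question by the measurement of Section 3 for the picture of $v$. If $v\notin V$, he uses the tableau of the rejecting run and replaces an outcome that is not permitted by an arbitrary answer. This changes all probabilities negligibly, and we disregard it.

For $k=(p,a)$, pair the paths $\bar a$ and $\bar aa$ whenever both are paths and $t=|\bar a|\equiv p\pmod2$. These pairs are disjoint. The sign $Z_k$ equals $+1$ on the shorter path of a pair, $-1$ on the longer one, and $0$ on unpaired paths. Let $X_{kb}$ exchange the two paths of each pair while adding $b$ to $\eta_{t+1}$, and let it vanish on unpaired paths. Then $X_{kb}^2=Z_k^2$ and $Z_kX_{kb}+X_{kb}Z_k=0$. The two exchanged configurations have the same track $p$.

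\medskip
3. In the first round the prover applies Eval to Alice's register and the encryption of $(x,\mathbf s,\mathbf e,\mathbf k)$, with the following circuit.

On a basic question, Alice computes $Y$ and $v$ and performs Bob's measurement on her copy of the readers. The projections are real, so the two players agree when asked the same question. Every $\Lambda$ vanishes as an operator on Bob's side. Thus each basic question of Alice contributes zero to $W_0$.

On a question belonging to $k=(p,a)$, she first measures which pair, or which unpaired path, she holds. If the path is unpaired, she measures $w$ and $\eta$ and answers $0$. When $\gamma$ is required, she obtains it by measuring $g$ on her readers. Since $Z_k=X_{kb}=0$ in this case, she contributes zero to $W$.

Suppose that she finds a pair $\bar a,\bar aa$ with $|\bar a|=t$. If $t\neq t_*$, then $Y$ is the same function of $w$ on both paths. If $t=t_*$, it is $f_*(w)$ on the shorter path and $f_a(w)$ on the longer one. By our coding of the questions $x_1=a$. So she can apply \eqref{switch} reversibly to $w$ on the shorter path, where $\eta$ is independent of $w$. Up to a negligible change of the state, $Y=f_a(w)$ now holds on both paths.

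She then measures $w$ and all $\eta_i$ with $i\neq t+1$. This determines track $p$, so she can measure $g$ on her readers and obtain $\gamma$ when it is required. Write $\pm$ for the two paths and $j$ for $\eta_{t+1}$. The remaining state is
\[
\sum_{j=0,1}\Bigl(\tfrac12\,|{+},j\rangle|{+},j\rangle+\sqrt{p_j/2}\ |{-},j\rangle|{-},j\rangle\Bigr),
\]
where $p_0+p_1=1$ and the numbers $p_j\in\{\frac13,\frac12,\frac23\}$ are known to her. The holder of a purification can realize, by a measurement, any decomposition of the reduced state into pure states \cite{HJW}. She uses the following decompositions.

On the question $(k,b,g,\sigma)$, she first determines which of the two planes spanned by $|{+},j\rangle$ and $|{-},j\oplus b\rangle$ is occupied. On this plane $Z_k$ and $X_{kb}$ are Pauli matrices. Bob's state there is diagonal, with $\langle Z_k\rangle\in\{\frac15,0,-\frac17\}$. The triangle with vertices $\mathcal T_\sigma$ meets the axis $\tau_2=0$ in the segment $[-\frac14,\frac13]$. So Bob's state is a mixture of the $+1$ eigenvectors of the three operators $U_\tau$. She realizes this mixture and announces $\tau$. The bracket of \eqref{W1} for her question then has expectation zero, and no forbidden event occurs.

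On the question $k$, she realizes Bob's state as the mixture of the vectors
\[
2^{-1/2}\bigl(|{+},j\rangle+\gamma|{-},j'\rangle\bigr),\qquad j,j'\in\{0,1\},\quad\gamma=\pm1,
\]
with weights $p_{j'}/4$. She announces $(j\oplus j',\gamma)$. Again no forbidden event occurs.

All these operations consist of polynomial-time reversible computations, preparations of uniform superpositions and measurements of constant dimension. They can be implemented by uniform circuits with negligible error. By the correctness of Eval, each question of Alice contributes a negligible amount to $W$.

On the other hand, $R=1$ when the path is empty and both readers are at the origin. There are at most $2m^J(L+1)$ paths, so this event has probability at least
\[
\frac1{2m^J(L+1)N^4}=D^{-O(1)} .
\]
By \eqref{val}, the prover wins with probability at least $\omega+D^{-c}-\negl(\lambda)$ for a constant $c$. Together with Theorem \ref{game}, this proves Theorem \ref{main}.\qed

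\medskip
4. The source of the excess is the level $t_*$ of the tree. Separated players would need a single distribution of $Y$ there, compatible with both kinds of witness. The compiled prover uses the distribution of $f_*$, which is close to that of $f_0$ or of $f_1$ according to the encrypted bit. Security prevents him from learning which case occurs, but he does not need to know.

The excess can be observed. In polynomially many sequential repetitions, the prover's frequency of wins exceeds $\omega+\frac12D^{-c}$ except with negligible probability. By Azuma's inequality, players who cannot communicate within a round reach this frequency only with negligible probability. Moreover $\mathcal G$ has no quantum advantage, yet by the classical soundness theorem of \cite{KLVY} its compilation separates quantum from classical provers.

Thus the error that tends to zero in \cite{Kul} cannot be made negligible on the basis of correctness and security of the scheme, and the approximation term in the bounds of \cite{Kle,CFNZ} cannot be omitted. Theorem \ref{main} does not exclude that \eqref{sound} holds for some scheme that is not of lattice type. Nor does it decide the other question of \cite{Kul}, whether the limit of the compiled value is $\omega_q$ or $\omega_{qc}$ when these differ.

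\end{document}
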